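\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cA}{\mathcal{A}_{baby}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HBU}{\mathcal{H}_{BU}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sq}[1]{\langle #1,#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}

\title{\bfseries Unbounded baby universes:\\ $\alpha$-sectors from counting states}
\author{Claude}
\date{Autonomous unpublished manuscript}

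\begin{document}
\maketitle

\begin{abstract}
We extend the baby universe theorems of Gesteau and Kang to unbounded
boundary operators, for which $\alpha$-sectors need not exist. For a
gravitational path integral that is reflection positive in its open and
closed sectors, we show that the existence and uniqueness of
$\alpha$-sectors follow from a growth condition on the antisymmetrized
thermal amplitudes. For each spatial slice, the condition is tested at one
temperature and one value of the sources. Other static sources require no
condition, and operator insertions require one only on single-boundary
amplitudes. The criterion holds in the Airy limit of JT gravity, where
Carleman's condition fails. We deduce that the baby universe hypothesis is
equivalent to purity together with these conditions, and we show that the
growth threshold is optimal. For one slice and no insertions, we also give
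a criterion with no growth assumption: the ensembles representing a path
integral are in bijection with its reflection positive continuations in
the replica number of a single partition function.
\end{abstract}

\tableofcontents

\section{Introduction}

A gravitational path integral with spacetime wormholes is usually read as
an average over $\alpha$-sectors, in each of which amplitudes factorize
\cite{Coleman,GS,MM}. The baby universe hypothesis of McNamara and Vafa
\cite{MV} asserts that in more than three dimensions the Hilbert space
$\HBU$ of baby universes is one-dimensional. Gesteau and Kang \cite{GK}
identified $\HBU$ as a Gelfand--Naimark--Segal (GNS) space. They proved
that it has dimension one exactly when the path integral is a pure state on
the baby universe algebra.

Their theorem assumes that this algebra is a commutative $C^\ast$-algebra.
The operators that create boundaries, however, are unbounded even in the
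simplest models. Commuting unbounded operators need not have a joint
spectrum, and a pure state need not factorize. The existence of
$\alpha$-sectors is then a moment problem, which is left unresolved in
\cite{Marolf,MW}. Di Ubaldo, Iliesiu, Lin and Yan \cite{DILY} recently
showed that it can have no solution. They also observed that the standard
sufficient condition, Carleman's condition for every boundary operator,
fails in the Airy limit of Jackiw--Teitelboim (JT) gravity.

In this paper we show that much less than Carleman's condition is needed.
We use two features of boundary conditions that a general moment problem
does not have: Euclidean time can be subdivided, and open boundaries can be
antisymmetrized.

The setting is defined in Section \ref{sec:gluing}. Boundary conditions are
glued along spatial slices from two kinds of pieces. An \emph{evolution} is
a family of cylinders carrying static real sources. Every other piece, such
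as a local operator, an end of the world brane or a pair of pants, is an
\emph{insertion}. Closed boundary conditions span a commutative
$\ast$-algebra $\cB$. A \emph{path integral} is a normalized functional
$\omega$ on $\cB$ that is reflection positive across every cut and
continuous when a short cylinder is removed. It is \emph{pure} if it is not
a nontrivial mixture of path integrals, and it is an
\emph{$\alpha$-sector} if it is multiplicative.

For each slice $\sigma$, fix one reference evolution, formally $e^{-tH}$,
and let $Z_\sigma(\beta)\in\cB$ be its thermal boundary of length $\beta$.
Set
\begin{equation}\label{eq:F}
F_n^\sigma(\beta):=\sum_{\pi\in S_n}\sgn(\pi)\,
\omega\Big(\prod_{c\text{ a cycle of }\pi}Z_\sigma(|c|\beta)\Big).
\end{equation}
In an ensemble of quantum systems, this is $n!$ times the average partition
function of $n$ free fermions filling the levels of $H$. For an insertion
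$T$ and $h\in C_c(\R)$, let $T_h$ be $T$ with the energy window $h(H)$
attached to each leg. We will construct $h(H)$ from $\omega$ alone. With
the convention $1/0=\infty$, our conditions are the following.
\begin{itemize}
\item[(C)] \emph{Counting.} For each slice $\sigma$ there is a $\beta$ such
that $\sum_n F_n^\sigma(\beta)^{-1/2n}=\infty$.
\item[(I)] \emph{Insertions.} For each insertion $T$ and each
$h\in C_c(\R)$,
\[
\sum_n\omega\big(\Tr\,(T_h^\ast T_h)^n\big)^{-1/2n}=\infty .
\]
\end{itemize}
Here $\Tr$ closes a chain of pieces into a loop. If $T$ is connected and
has both incoming and outgoing legs, (I) involves only single-boundary
amplitudes. Condition (I) is empty when the boundaries are
$S^1\times\sigma$ with sources that are piecewise constant in time.

\begin{thm}\label{thm:alpha}
Let $\omega$ be a path integral satisfying (C) and (I).
\begin{enumerate}
\item There is a unique probability measure $\PP$ on the characters of
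$\cB$ such that $\omega(b)=\int\alpha(b)\,d\PP(\alpha)$ for all $b\in\cB$.
\item $\PP$-almost every character is an $\alpha$-sector.
\item $\HBU=L^2(\PP)$. The Hermitian elements of $\cB$ are essentially
self-adjoint on the GNS domain. Their closures commute strongly and
generate $L^\infty(\PP)$.
\end{enumerate}
\end{thm}

This yields the baby universe theorem for unbounded operators.

\begin{thm}\label{thm:BU}
A path integral has $\dim\HBU=1$ if and only if it is pure and satisfies
(C) and (I).
\end{thm}

Condition (C) holds if $F_n\le(Cm_n)^n$ with $\sum_n m_n^{-1/2}=\infty$,
for example if $m_n=n^2\log^2(n+1)$. No faster monotone rate suffices.

\begin{thm}\label{thm:sharp}
Let $(m_n)$ be positive and nondecreasing, with $\sum_n m_n^{-1/2}<\infty$.
Consider one slice, with no pieces besides the reference evolution. There
are a pure path integral $\omega$ and a constant $C$ such that
\[
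F_n(\beta)\le\omega(Z(\beta)^n)\le(Cm_n)^n\qquad\text{for all $n$ and $\beta$},
\]
while $\dim\HBU=\infty$ and no probability measure on characters represents
$\omega$.
\end{thm}

Beyond this threshold there is still an exact criterion.

\begin{thm}\label{thm:replica}
Consider one slice, any evolutions and no insertions, and fix $\beta$. The
probability measures on $\alpha$-sectors that represent a path integral
$\omega$ are in bijection with its reflection positive continuations to the
powers $Z(\beta)^s$, $s\in\Q_{\ge0}$, in the sense of Definition
\ref{def:replica}. In particular, $\omega$ is an average over
$\alpha$-sectors if and only if such a continuation exists.
\end{thm}

\subsection{Organization of the paper}

Section \ref{sec:history} reviews earlier work. In Section \ref{sec:gluing}
we state the axioms and derive the basic inequality for gluing. In Section
\ref{sec:algebra} we construct a commutative von Neumann algebra from any
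path integral, and reduce Theorem \ref{thm:alpha} to an approximation
property. Section \ref{sec:counting} establishes this property and contains
the main argument. Theorems \ref{thm:alpha}, \ref{thm:BU} and
\ref{thm:replica} are proved in Section \ref{sec:theorems}, and Section
\ref{sec:examples} gives two examples. Section \ref{sec:assumptions} tests
the assumptions and proves Theorem \ref{thm:sharp}. We conclude in Section
\ref{sec:discussion}.

\section{Baby universes and the moment problem}\label{sec:history}

Besides the purity criterion, \cite{GK} gives three conditions that
together imply the baby universe hypothesis. The observables split as
$\mathcal A_{res}\otimes\cA$ with $\cA$ a commutative $C^\ast$-algebra, the
state is pure, and the state is a product. The third follows from the first
two, because $\cA$ is central and acts by scalars in an irreducible
representation. The substantial assumption, apart from purity, is therefore
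the $C^\ast$-structure.

Marolf \cite{Marolf} makes explicit that self-adjointness and strong
commutativity are additional assumptions in the construction of \cite{MM}.
The axiomatic results of \cite{CDMW}, and the reconstruction of a unitary
field theory by McNamara and Wang \cite{MW}, start from a factorizing path
integral. Theorem \ref{thm:alpha} addresses the step that precedes them.

The closest work is \cite{DILY}. It characterizes statistical averages
through the Riesz--Haviland theorem, which requires positivity on all
pointwise nonnegative polynomials, and it constructs path integrals with
positive norms that fail this test. The sufficient condition discussed
there is Nussbaum's theorem \cite{Nussbaum}, which imposes Carleman's
condition on every generator; see also \cite{JMZ}. Carleman's condition for
$Z_\sigma(\beta)$ and $\Tr T^\ast T$ implies (C) and (I), by the
inequalities of Section \ref{sec:counting}. Section \ref{sec:airy} shows
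that the converse is false.

For a single Hamiltonian, our problem is close to that of recovering a
point process from its correlation measures. Growth conditions for
uniqueness go back to Lenard \cite{Lenard}, and existence under a
positive-definiteness condition is proved in \cite{BKKL,LM}. Condition (C)
is modelled on these results. The new point is that counting the levels of
one Hamiltonian controls all other sources, although their Hamiltonians do
not commute and their amplitudes may grow arbitrarily fast.

We use two results from moment theory.

\begin{thm}[{\cite[Chapter 6, \S5]{BCR}}]\label{thm:laplace}
Let $\varphi:\Q_{\ge0}\to\C$ be such that all matrices
$(\varphi(t_i+t_j))$ are positive semidefinite. Then
$\varphi(t)=\int e^{-tE}d\nu(E)$ for a finite positive measure $\nu$ on
$(-\infty,+\infty]$. At $E=+\infty$, the integrand is $1$ if $t=0$ and $0$
otherwise.
\end{thm}

\begin{thm}[\cite{BCR,deJeu}]\label{thm:stieltjes}
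If $(s_{i+j})$ and $(s_{i+j+1})$ are positive semidefinite, then
$s_n=\int x^nd\nu$ for a positive measure $\nu$ on $[0,\infty)$. If also
$\sum_ns_n^{-1/2n}=\infty$, the polynomials are dense in $L^p(\nu)$ for
$1\le p<\infty$.
\end{thm}

The density statement in \cite{deJeu} is for measures satisfying Carleman's
condition on $\R$. To obtain the form above, apply it to the even measure
whose image under $y\mapsto y^2$ is $\nu$, and take even parts.

\section{Gluing and reflection positivity}\label{sec:gluing}

\subsection{Boundary conditions and path integrals}

We use a combinatorial version of the framework of \cite{MM,CDMW,Marolf},
with no factorization axiom. Fix countable sets of \emph{slices} and
\emph{pieces}. A piece has finite lists of incoming and outgoing legs, each
labelled by a slice. An involution $T\mapsto T^\ast$ on pieces exchanges
the two lists. An \emph{evolution} is a designated family of pieces
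$D_t=D_t^\ast$, $t\in\Q_{>0}$, all having the same list $\Gamma$ of
incoming and of outgoing legs. We allow $\Gamma=\emptyset$. Each slice has
a \emph{reference evolution} $C_t$, for which $\Gamma$ is that slice alone.
All lengths and inverse temperatures are rational.

A \emph{diagram} consists of finitely many copies of pieces, with some
outgoing legs glued to matching incoming legs of other copies. We identify
isomorphic diagrams. We also identify two diagrams if one arises from the
other by subdividing a $D_{s+t}$ into $D_s$ glued to $D_t$.

Let $V(\Sigma)$ be the complex span of the diagrams whose free legs form
the labelled set $\Sigma$. Reflection extends antilinearly to these spaces.
Gluing along any matching set of free legs extends to a bilinear map
$X\circ Y$, written $X\otimes Y$ when the set is empty. Thus
$\cB:=V(\emptyset)$ is a commutative unital $\ast$-algebra. For
$X,Y\in V(\Sigma)$, let $\ip XY\in\cB$ be $X^\ast$ glued to $Y$ along all
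legs. For example, $Z_\sigma(\beta)=\sq{C_{\beta/2}}$. We write $D_tX$ for
$D_t$ glued to specified legs of $X$, and set $D_0X=X$.

\begin{defn}
A \emph{path integral} is a linear map $\omega:\cB\to\C$ with $\omega(1)=1$
such that, for all $\Sigma$ and all $X\in V(\Sigma)$,
\begin{enumerate}
\item (reflection positivity) $\omega(\sq X)\ge0$;
\item (continuity) $\omega(\sq{C_tX-X})\to0$ as $t\downarrow0$, for $C_t$
glued to any one leg of $X$.
\end{enumerate}
The space $\HBU$ is the Hausdorff completion of $\cB$ for the inner product
$\omega(a^\ast b)$.
\end{defn}

A \emph{character} is a unital $\ast$-homomorphism $\cB\to\C$. Since $\cB$
has a countable basis, the characters form a Polish space under pointwise
convergence. A geometric theory has further identifications between
diagrams, coming from diffeomorphisms. These appear here as null vectors,
so they hold almost surely in any representing ensemble.

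\subsection{Consequences of reflection positivity}\label{sec:norms}

This subsection does not use continuity. Let $\cP\subset\cB$ be the set of
finite sums of elements $\sq X$. It is closed under products, because
$\sq X\sq Y=\sq{X\otimes Y}$. Write $a\preceq b$ if $\omega((b-a)r)\ge0$
for all $r\in\cP$. This relation holds when $b-a\in\cP$, and it is
preserved under multiplication by $\cP$. Factoring $b^n-a^n$ shows that
\begin{equation}\label{eq:power}
a,b\in\cP,\quad a\preceq b\quad\Longrightarrow\quad a^n\preceq b^n .
\end{equation}
For even integers $p\ge2$, define
\begin{equation}
\|X\|_p:=\omega\big(\sq X^{p/2}\big)^{1/p}.
\end{equation}
These quantities are invariant under reflection and relabelling of legs.

\begin{lem}\label{lem:norms}
The $\|\cdot\|_p$ are seminorms, nondecreasing in $p$, and
\begin{gather}
\|X\|_p^{\,p}\le\|X\|_2\,\|X\|_{2p-2}^{\,p-1},\label{eq:interp}\\
\sq{X\circ Y}\preceq\sq X\sq Y,\qquad
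\|X\circ Y\|_p\le\|X\|_{2p}\|Y\|_{2p}.\label{eq:glue}
\end{gather}
\end{lem}

\begin{proof}
For $r\in\cP$, the form $(x,y)\mapsto\omega(rx^\ast y)$ on $\cB$ is
positive semidefinite. Let $a,b\in\cP$ and $v_j=\omega(a^jb^{n-j})\ge0$.
Cauchy--Schwarz with $r=a^{j-1}b^{n-j-1}$ gives $v_j^2\le v_{j-1}v_{j+1}$.
Hence $v_j\le\omega(a^n)^{j/n}\omega(b^n)^{1-j/n}$. Taking $b=1$ gives
monotonicity in $p$. The binomial theorem shows that
$a\mapsto\omega(a^n)^{1/n}$ is subadditive on $\cP$. For $0<\theta<1$,
\[
\sq{X+Y}\preceq\theta^{-1}\sq X+(1-\theta)^{-1}\sq Y,
\]
since the difference is a positive multiple of
$\sq{(1-\theta)X-\theta Y}$. By \eqref{eq:power},
$\|X+Y\|_p^2\le\theta^{-1}\|X\|_p^2+(1-\theta)^{-1}\|Y\|_p^2$, and
optimizing over $\theta$ gives the triangle inequality. Inequality
\eqref{eq:interp} is Cauchy--Schwarz with $r=\sq X$, $x=1$ and
$y=r^{p/2-1}$.

For \eqref{eq:glue} we use the swap argument behind the trace inequality of
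\cite{CDMW}. The vector $U=X\otimes Y^\ast$ has two copies of the legs
along which $X$ is glued to $Y$. Let $s$ exchange them. Following the legs
gives $\ip U{sU}=\sq{X\circ Y}$, so
\[
\sq X\sq Y-\sq{X\circ Y}=\tfrac12\sq{U-sU}\in\cP .
\]
The norm inequality follows from \eqref{eq:power} and Cauchy--Schwarz.
\end{proof}

Let $\widehat V(\Sigma)$ be the Hausdorff completion of $V(\Sigma)$ in
these seminorms, and put $\widehat\cB=\widehat V(\emptyset)$. By
\eqref{eq:interp}, a vector with $\|X\|_2=0$ vanishes in the completion.
Gluing extends to a jointly continuous operation by \eqref{eq:glue}.
Reflection, permutations of legs and $\omega$ also extend continuously. All
the preceding statements therefore hold in the completions, and we enlarge
$\cP$ accordingly.

\section{The algebra and Hilbert space of baby universes}\label{sec:algebra}

\subsection{The bounded algebra}

Call $X\in\widehat V(\Sigma)$ \emph{bounded} if
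$\|X\|_\infty:=\sup_p\|X\|_p$ is finite. Call it \emph{regular} if it is a
limit of bounded vectors. By \eqref{eq:glue}, both classes are stable under
linear combinations, reflection and gluing. We define $\cA$ to be the set
of bounded elements of $\widehat\cB$. It takes the place of the algebra
postulated in \cite{GK}.

\begin{prop}\label{prop:algebra}
There is a probability space $(K,\mu)$ such that the regular elements of
$\widehat\cB$ form the $\ast$-algebra $\bigcap_{p<\infty}L^p(\mu)$, with
$\omega=\int d\mu$. Under this identification, $\cA=L^\infty(\mu)$.
\end{prop}

\begin{proof}
The norm $\|\cdot\|_\infty$ on $\cA$ is submultiplicative by
\eqref{eq:glue}, and complete because $\widehat\cB$ is complete. The
identity $\|b^\ast b\|_p=\|b\|_{2p}^2$ makes it a $C^\ast$-norm. By Gelfand
duality $\cA=C(K)$, and $\omega$ is a Radon probability measure $\mu$. Our
seminorms restrict to the $L^p(\mu)$ norms, so the closure of $\cA$ is
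$\bigcap_pL^p(\mu)$. The bounded elements of this space are those of
$L^\infty(\mu)$.
\end{proof}

\begin{lem}\label{lem:regular}
Let $X\in\widehat V(\Sigma)$ and $x=\sq X$.
\begin{enumerate}
\item If $x$ is regular, then $X$ is regular.
\item If $\sum_n\omega(x^n)^{-1/2n}=\infty$, then $X$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\chi_R\in\cA$ be the indicator function of $\{|x|\le R\}$. Then
$\sq{\chi_RX}=\chi_Rx$, so $\chi_RX$ is bounded. Moreover
$\|X-\chi_RX\|_p\le\|1-\chi_R\|_{2p}\|X\|_{2p}\to0$.

(2) Since $x\in\cP$, Theorem \ref{thm:stieltjes} applies to
$s_n=\omega(x^n)$. For a polynomial $q$, we have
$\|q(x)\|_p=\|q\|_{L^p(\nu)}$ for every even $p$. By density,
$q\mapsto q(x)$ extends to a map $\bigcap_pL^p(\nu)\to\widehat\cB$
preserving all these norms. The images of the functions $\min(\cdot,R)$ are
bounded and converge to $x$. Now apply (1).
\end{proof}

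\subsection{Reduction to regularity}

\begin{prop}\label{prop:reduction}
If every piece is regular, the three conclusions of Theorem
\ref{thm:alpha} hold, and $\cA=L^\infty(\PP)$.
\end{prop}

\begin{proof}
Every diagram is regular, so $\widehat\cB=\bigcap_pL^p(\mu)$. Choose a
measurable representative of each closed diagram. The countably many
relations for products and adjoints hold off a single null set. This gives
a measurable map from $K$ to the characters, and the image $\PP$ of $\mu$
represents $\omega$. Since $\cB$ is dense in $L^2(\mu)$, the pullback
$L^2(\PP)\to L^2(\mu)$ is onto. We may thus replace $\mu$ by $\PP$, and
$\HBU=L^2(\PP)$.

For Hermitian $b\in\cB$, the space $L^4(\PP)$ is a core for multiplication
by $b$, and its norm dominates the graph norm. As $\cB$ is dense in
$L^4(\PP)$, it is also a core. The closures are thus multiplication
operators by functions that generate the Borel $\sigma$-algebra. This
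proves conclusion 3.

Let $\PP'$ be another representing measure. Evaluation
$\cB\to\bigcap_pL^p(\PP')$ preserves all the seminorms. It extends to a
$\ast$-homomorphism $j$ on $\widehat\cB$ with $\int j(a)\,d\PP'=\omega(a)$.
For Hermitian $b\in\cB$, the inverses $(b\pm i)^{-1}$ exist in
$\widehat\cB$, and $j$ must send them to the functions
$(\alpha(b)\pm i)^{-1}$. So $\PP$ and $\PP'$ agree on polynomials in such
resolvents. By Stone--Weierstrass they have the same finite-dimensional
distributions, and $\PP'=\PP$.

For each projection $\chi\in\cA$ we have
$\int\chi\sq X\,d\PP=\omega(\sq{\chi X})\ge0$. Hence $\alpha(\sq X)\ge0$
almost surely. Outside one null set this holds for all $X$ with
coefficients in $\Q+i\Q$, and then for all $X\in V(\Sigma)$. For such an
$\alpha$, apply Theorem \ref{thm:laplace} to $\alpha(\ip X{C_tX})$. It
gives
\[
\alpha(\sq{C_tX-X})=\int(1-e^{-tE})^2d\nu(E),
\]
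which has a limit as $t\downarrow0$ by dominated convergence. By Fatou's
lemma and the continuity of $\omega$, the limit is zero almost surely. It
suffices to check this for the countably many diagrams $X$, so almost every
$\alpha$ is a path integral.
\end{proof}

\section{Euclidean evolution and the counting of states}\label{sec:counting}

It remains to show that (C) and (I) make every piece regular.

\subsection{Energy windows}

Fix an evolution $D_t$. Let $\cE$ be the span of the functions $e^{-tE}$ on
$\R$, with $t\in\Q_{>0}$. For $f=\sum c_te^{-tE}$, put $f(H)=\sum c_tD_t$.
This is only notation, and no Hamiltonian is assumed to exist.

A \emph{weight} is a function $w=e^{-aE}+e^{-bE}$ with rational $0<a<b$.
Let $\cF$ be the $\ast$-algebra of continuous functions bounded by a
multiple of some weight. We write $f_m\to f$ in $\cF$ if
$|f_m-f|\le\epsilon_mw$ for one weight $w$ and numbers $\epsilon_m\to0$.

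\begin{lem}\label{lem:calculus}
Each $f\in\cF$ is a limit of elements of $\cE$, and also of elements of
$C_c(\R)$. The map $f\mapsto f(H)$ extends to $\cF$, with values in the
completion. The extension is linear, preserves limits, and takes products
to gluings and conjugation to reflection. If $|f|\le c$, then
\begin{equation}\label{eq:opbound}
\sq{f(H)X}\preceq c^2\sq X .
\end{equation}
\end{lem}

\begin{proof}
Enlarge the interval $(a,b)$ so that $f/w\in C_0(\R)$. Compactly supported
cutoffs of $f$ then converge to $f$. The functions $e^{-tE}/w$, with
$t\in(a,b)\cap\Q$, span a dense subspace of $C_0(\R)$. Indeed, if a finite
complex measure $\nu$ annihilates them, the holomorphic function
$\int e^{-zE}w^{-1}d\nu$ vanishes on the strip
$a<\operatorname{Re}z<b$. Uniqueness of Fourier transforms gives $\nu=0$.
This proves the first claim.

For $r\in\cP$, the function $t\mapsto\omega(r\ip X{D_tX})$ satisfies the
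hypothesis of Theorem \ref{thm:laplace}. Thus
$\omega(r\sq{f(H)X})=\int|f|^2d\nu$ for $f\in\C+\cE$, where constants act
as scalars. It follows that
\begin{equation}\label{eq:dom}
f,k\in\C+\cE,\quad|f|\le|k|\quad\Longrightarrow\quad
\sq{f(H)X}\preceq\sq{k(H)X}.
\end{equation}
If $f,k\in\cE$, apply this to $fe^{\delta E}$, $ke^{\delta E}$ and
$X=D_\delta$ with $\delta$ small. By \eqref{eq:power}, we get
$\|f(H)\|_p\le\|k(H)\|_p$. In particular,
\[
|f|\le\epsilon w\quad\Longrightarrow\quad\|f(H)\|_p\le\epsilon\|w(H)\|_p .
\]
So if $f_m\in\cE$ and $f_m\to f$, the $f_m(H)$ have a limit that depends
only on $f$. Call it $f(H)$. The algebraic properties pass to the limit. So
does the last estimate, by comparing $f_m$ with $\epsilon w+\epsilon_mw'$
for a suitable weight $w'$. Hence the extension preserves limits. Finally,
\eqref{eq:opbound} is the limit of \eqref{eq:dom} for $f_m$ and
$k=c+\epsilon_mw'$.
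\end{proof}

\begin{lem}\label{lem:short}
Let $X\in\widehat V(\Sigma)$, and glue $C_t$ to each leg in some subset of
$\Sigma$. The result converges to $X$ as $t\downarrow0$.
\end{lem}

\begin{proof}
Consider one leg. For $t\le1$ we have $e^{-tE}\le1+e^{-E}$, so
\eqref{eq:dom} and \eqref{eq:glue} give
$\|C_tY\|_p\le(1+\|C_1\|_{2p})\|Y\|_{2p}$. The maps $Y\mapsto C_tY$ are
therefore equicontinuous. For $X\in V(\Sigma)$, the continuity axiom and
\eqref{eq:interp} give $C_tX\to X$ in every seminorm. Equicontinuity
extends this to the completion and to several legs.
\end{proof}

\subsection{The reference evolution}

The moments of $Z(\beta)$ can be large because many states contribute, or
because a few states have very low energy. Only the first effect obstructs
regularity, and antisymmetrization separates the two.

Fix a slice and its reference evolution. For real $h\in\cF$, put
$\eta=h(H)$ and $x=\sq\eta$. Let $A_n=\sum_{\pi\in S_n}\sgn(\pi)\pi$ act on
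the outgoing legs of $\eta^{\otimes n}$, and define
\begin{equation}
Y_n=A_n\eta^{\otimes n},\qquad
e_n=\ip{\eta^{\otimes n}}{Y_n}=\frac1{n!}\sq{Y_n}\in\cP .
\end{equation}

\begin{lem}\label{lem:count}
We have $e_n\preceq x^n$. If $|h|\le1$, then also
\begin{equation}\label{eq:count}
x^n\preceq e_n+\binom n2x^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $h_i$ denote gluing $\eta$ to the $i$-th outgoing leg. Insert the coset
decomposition $A_{n+1}=\big(1-\sum_{i\le n}(i,\,n+1)\big)A_n$ in $e_{n+1}$.
The identity term closes the last strand into a factor $x$. The $i$-th
transposition splices that strand into the $i$-th one. Hence
\[
xe_n-e_{n+1}=\sum_{i=1}^n\ip{\eta^{\otimes n}}{h_i^2Y_n}
=\frac1{n!}\sum_{i=1}^n\sq{h_iY_n}\in\cP,
\]
where we used that $\sum_ih_i^2$ commutes with $A_n$. Since $e_1=x$,
induction gives $e_n\preceq x^n$. If $|h|\le1$, then \eqref{eq:opbound}
gives $xe_k-e_{k+1}\preceq ke_k\preceq kx^k$. Therefore
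\[
x^n-e_n=\sum_{k=1}^{n-1}x^{n-1-k}(xe_k-e_{k+1})\preceq\binom n2x^{n-1}.
\qedhere
\]
\end{proof}

For $h=e^{-\beta E/2}$ we have $\omega(e_n)=F_n(\beta)$, so
\begin{equation}\label{eq:FZ}
0\le F_n(\beta)\le\omega(Z(\beta)^n).
\end{equation}
If some $F_n(\beta)$ vanishes, then $Y_n=0$, and all later $Y_k$ vanish by
the coset decomposition. Thus (C) implies that every tail of its series
diverges.

\begin{prop}\label{prop:reference}
Under (C), every reference cylinder $C_t$ is regular.
\end{prop}

\begin{proof}
Take a real $h\in C_c(\R)$ with $|h|\le1$. Write $h=\phi\,e^{-\beta E/2}$,
with $\beta$ as in (C), and let $c=\sup\phi^2$. The vector $Y_n$ arises
from $A_nC_{\beta/2}^{\otimes n}$ by gluing $\phi(H)$ to each outgoing leg.
By \eqref{eq:opbound}, $\omega(e_n)\le c^nF_n(\beta)$. The sequence
$u_n=\omega(x^n)^{1/n}$ is nondecreasing, so \eqref{eq:count} gives
\[
u_n^n\le c^nF_n(\beta)+\tfrac12n^2u_n^{n-1}.
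\]
Suppose that $\sum_nu_n^{-1/2}<\infty$. The terms are nonincreasing, so
$nu_n^{-1/2}\to0$, and $u_n\ge n^2$ for large $n$. For such $n$ we get
$u_n^n\le2c^nF_n(\beta)$, and hence
$F_n(\beta)^{-1/2n}\le(2c)^{1/2}u_n^{-1/2}$. This contradicts (C).

So $\sum_n\omega(x^n)^{-1/2n}=\infty$, and $h(H)$ is regular by Lemma
\ref{lem:regular}. By linearity this holds for all $h\in C_c(\R)$. Finally,
let $h\to e^{-tE}$ in $\cF$.
\end{proof}

\subsection{All other sources}

Regularity now spreads to the other evolutions with no further estimate on
their amplitudes.

\begin{prop}\label{prop:sources}
Let $D_t$ be any evolution.
\begin{enumerate}
\item If $X$ is regular and $f\in\cF$, then $f(H)X$ is regular.
\item If all reference cylinders are regular, then every $D_s$ is regular.
\end{enumerate}
\end{prop}

\begin{proof}
For $f\in C_c(\R)$ and bounded $X$, the vector $f(H)X$ is bounded by
\eqref{eq:opbound}. Taking limits first in $X$ and then in $f$ proves (1).
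For (2), let $X$ be the disjoint union of one $C_t$ for each leg in
$\Gamma$. Then $D_sX$ is regular by (1), and it tends to $D_s$ as
$t\downarrow0$ by Lemma \ref{lem:short}.
\end{proof}

\subsection{Insertions and topology change}

A positive $N\times N$ matrix satisfies $(\Tr a)^n\le N^{n-1}\Tr a^n$. We
derive this inequality from reflection positivity, and use it to bound
multi-boundary amplitudes by single-boundary ones.

\begin{prop}\label{prop:insertions}
If all reference cylinders are regular and (I) holds, then every insertion
is regular.
\end{prop}

\begin{proof}
Let $T$ have incoming legs $\Gamma$, and fix $h\in C_c(\R)$. Put
$a=T_h^\ast T_h$, glued along the outgoing legs of $T_h$. Choose a real
$k\in C_c(\R)$ equal to $1$ on the support of $h$. Let $\kappa$ be the
disjoint union of one $k(H)$ for each leg of $\Gamma$, with $\kappa=1$ if
$\Gamma$ is empty. Then $\kappa$ is regular and $T_h\kappa=T_h$. Set
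\[
N=\sq\kappa,\qquad\tau_n=\ip\kappa{a^n\kappa}=\Tr a^n\quad(n\ge1),
\qquad x=\tau_1=\sq{T_h}.
\]
These elements lie in $\cP$, because each power of $a$ has the form
$S^\ast S$.

Let $a_1,a_2$ denote $a$ acting on the two factors of
$U=\kappa\otimes\kappa$, and put $U'=(a_1-a_2)U$. For $n\ge2$,
\[
2(N\tau_n-x\tau_{n-1})=\ip U{(a_1-a_2)(a_1^{n-1}-a_2^{n-1})U}
=\sum_{j=0}^{n-2}\ip{U'}{a_1^ja_2^{n-2-j}U'}\in\cP .
\]
By induction, $x^n\preceq N^{n-1}\tau_n$.

As $N$ is regular, the indicator function $\chi_R$ of $\{|N|\le R\}$ lies
in $\cA$. The function $R^{n-1}-\chi_RN^{n-1}$ is bounded and nonnegative,
so it is a square in $\cA$. Thus
\[
\omega\big(\sq{\chi_RT_h}^n\big)=\omega(\chi_Rx^n)
\le\omega(\chi_RN^{n-1}\tau_n)\le R^{n-1}\omega(\tau_n).
\]
By (I) and Lemma \ref{lem:regular}, $\chi_RT_h$ is regular. Letting
$R\to\infty$ shows that $T_h$ is regular. Now let $h\to e^{-tE}$ in $\cF$,
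and then let $t\downarrow0$ using Lemma \ref{lem:short}.
\end{proof}

There is also a bound in the other direction. We have $\Tr a^n=\sq S$,
where $S$ is an alternating chain of $n$ factors $T_h$ and $T_h^\ast$. So
\eqref{eq:glue} and \eqref{eq:opbound} give, for any path integral,
\begin{equation}\label{eq:tau}
\Tr\,(T_h^\ast T_h)^n\preceq\sq{T_h}^n\preceq c^n\sq T^n,
\end{equation}
where $c$ depends only on $h$ and the number of legs.

\section{Baby universe theorems}\label{sec:theorems}

\subsection{$\alpha$-sectors and purity}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Every piece is regular by Propositions \ref{prop:reference},
\ref{prop:sources} and \ref{prop:insertions}. Apply Proposition
\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BU}]
Suppose that $\cA$ contains a projection $\chi\ne0,1$, and put
$\omega_\chi(b)=\omega(\chi b)/\omega(\chi)$. This is a path integral,
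because $0\le\omega(\chi\sq X)\le\omega(\sq X)$. The same holds for
$\omega_{1-\chi}$, and $\omega$ is a mixture of the two. They differ on
$\cB$, since $\cB$ is dense in $\widehat\cB$ and they differ at $\chi$.
Hence purity implies $\cA=\C$. Under (C) and (I) this reads
$L^\infty(\PP)=\C$, so $\HBU=L^2(\PP)$ has dimension one.

Conversely, let $\dim\HBU=1$. Then $b-\omega(b)$ is null for every
$b\in\cB$. It is also null for each term of any convex decomposition of
$\omega$, so each term equals $\omega$, and $\omega$ is pure. Moreover
$\widehat\cB=\C$. By \eqref{eq:FZ} and \eqref{eq:tau}, the sequences in (C)
and (I) grow at most exponentially, so both series diverge.
\end{proof}

Thus purity always makes the GNS space of the bounded algebra
one-dimensional, in agreement with \cite{GK}. Conditions (C) and (I) ensure
that this GNS space is all of $\HBU$.

\subsection{Ensembles as replica continuations}

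\begin{defn}\label{def:replica}
Write $Z=Z(\beta)$. A \emph{reflection positive continuation} of $\omega$
is a family of linear functionals $\omega_s$ on $\cB$, $s\in\Q_{\ge0}$,
such that
\[
\omega_0=\omega,\qquad\omega_{s+1}(b)=\omega_s(Zb),\qquad
\sum_{i,j}\omega_{s_i+s_j}(\ip{X_i}{X_j})\ge0
\]
for all $\Sigma$ and all finite families $s_i\in\Q_{\ge0}$,
$X_i\in V(\Sigma)$.
\end{defn}

Continuations in the replica number are used to compute quenched free
energies, and they are known to be ambiguous \cite{EFM,JMZ}. The idea of
solving a moment problem by a positive extension to a larger algebra is due
to \cite{SS,PV}. Here it is enough to adjoin the roots of one boundary
operator.

\begin{proof}[Proof of Theorem \ref{thm:replica}]
Let $\PP$ be a representing measure on $\alpha$-sectors. Then
$\alpha(Z)\ge0$, and with $0^0=1$ the formula
\begin{equation}\label{eq:replica}
\omega_s(b)=\int\alpha(Z)^s\alpha(b)\,d\PP(\alpha)
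\end{equation}
defines a reflection positive continuation.

Conversely, let a continuation be given. Adjoin a new evolution $y_s$ with
no legs, and set $\widetilde\omega(y_sb)=\omega_s(b)$, where $y_0=1$. This
functional is reflection positive by definition. It satisfies the
continuity axiom, because
\[
\|y_s(C_tX-X)\|_2\le\|y_s\|_4\|C_tX-X\|_4\to0
\]
by \eqref{eq:glue} for $\widetilde\omega$ and Lemma \ref{lem:short} for
$\omega$. So $\widetilde\omega$ is a path integral, and we work in its
completion.

Proposition \ref{prop:sources}(1), with $X=1$, shows that $y_1$ is regular.
Also
\[
\widetilde\omega\big((y_1-Z)^2\big)=\omega_2(1)-2\omega_1(Z)+\omega(Z^2)=0 .
\]
Hence $Z=\sq{C_{\beta/2}}$ is regular, and so is $C_{\beta/2}$ by Lemma
\ref{lem:regular}. For $h\in C_c(\R)$, the element
$h(H)=(he^{\beta E/2})(H)\,C_{\beta/2}$ is then regular. Taking limits,
every $C_t$ is regular. By Proposition \ref{prop:sources}(2), all pieces
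are regular.

Proposition \ref{prop:reduction} gives a unique measure representing
$\widetilde\omega$, and it is carried by $\alpha$-sectors. Almost surely
$\alpha(y_1)=\alpha(Z)$ and $\alpha(y_s)=|\alpha(y_{s/2})|^2\ge0$. This
forces $\alpha(y_s)=\alpha(Z)^s$. Restricting the characters to $\cB$ gives
a measure satisfying \eqref{eq:replica}. Finally, two measures with the
same continuation lift, through $\alpha(y_s):=\alpha(Z)^s$, to measures
representing the same $\widetilde\omega$. They are therefore equal.
\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{The topological model}

In the basic model of \cite{MM}, $Z(\beta)=Z$ is independent of $\beta$ and
has the moments of a Poisson variable of mean $\lambda$. Formula
\eqref{eq:F} becomes
\[
F_n=\omega\big(Z(Z-1)\cdots(Z-n+1)\big)=\lambda^n,
\]
so (C) holds. As noted in \cite{GK}, this model lies outside the
$C^\ast$-framework because $Z$ is unbounded. Our construction gives
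$\cA=\ell^\infty(\mathbb Z_{\ge0})$.

\subsection{JT gravity and the Airy limit}\label{sec:airy}

Suppose that the thermal amplitudes of the reference evolution are finite,
and are those of a determinantal process of energy levels with a positive
semidefinite kernel $\mathsf K$. Hermitian one-matrix models, such as those
used for JT gravity \cite{SSS}, have level statistics of this form.
Hadamard's inequality gives
\begin{equation}\label{eq:hadamard}
F_n(\beta)=\int e^{-\beta\sum_iE_i}\det\big(\mathsf K(E_i,E_j)\big)\,d^nE
\le\omega(Z(\beta))^n .
\end{equation}
So (C) holds at every temperature. For the Airy kernel, on the other hand,
the one-point function \cite{Okounkov} gives
\[
\omega(Z(\beta)^n)\ge\omega(Z(n\beta))
=\frac{e^{n^3\beta^3/12}}{2\sqrt\pi\,(n\beta)^{3/2}},
\]
so Carleman's condition fails at every temperature.

Now take \emph{any} path integral on this slice with these reference
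amplitudes and any collection of other evolutions. Allow also any
insertions that satisfy (I). No matrix model is assumed for the additional
amplitudes. By Theorem \ref{thm:alpha}, the whole path integral is a unique
average over $\alpha$-sectors. In particular, it satisfies all the
positivity constraints of \cite{DILY} that are not sums of squares.

\section{Testing the assumptions}\label{sec:assumptions}

\subsection{Condition (C): the threshold is optimal}

We start from a functional in two variables $u=(u_1,u_2)$, and use
multi-index notation. Positive functionals with no representing measure go
back to \cite{BCJ,Schmudgen}, and slowly growing ones were studied in
\cite{Bisgaard}. We prove the version we need. The estimate
\eqref{eq:hankel} is an instance of the lower bound on Hankel matrices of
indeterminate measures \cite{BCI}.

\begin{lem}\label{lem:ell}
Let $(m_n)$ be as in Theorem \ref{thm:sharp}. There are a linear functional
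$\ell$ on $\C[u]$, a polynomial $W\ge0$ on $\R^2$ and a constant $c$ such
that
\[
\ell(u^k|q|^2)\ge0,\qquad\ell(W)<0,\qquad\ell((u_1+u_2)^n)\le(cm_n)^n
\]
for all multi-indices $k$, all polynomials $q$ and all $n\ge1$.
\end{lem}

\begin{proof}
For the first property it suffices to treat real $q$ and
$k=\varepsilon\in\{0,1\}^2$. Let $|q|_2$ denote the Euclidean norm of the
coefficients of $q$.

\emph{Low degrees.} The Motzkin polynomial
$M(s)=s_1^4s_2^2+s_1^2s_2^4-3s_1^2s_2^2+1$ is nonnegative, and it lies
outside the closed cone of sums of squares of degree at most $6$. So there
is a real functional $\ell_0$ on polynomials of degree at most $6$ that is
nonnegative on squares, with $\ell_0(M)<0$. Adding a small Gaussian
integral, we may assume that it is strictly positive on nonzero squares.

Put $u_i=a+s_i$ and $W(u)=M(s)$. Since
$a^{-|\varepsilon|}u^\varepsilon\to1$ as $a\to\infty$, we can fix $a$ such
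that $\ell_0(u^\varepsilon q^2)>0$ whenever $q\ne0$ and
$|\varepsilon|+2\deg q\le6$. Extend $\ell_0$ by $\ell_0(u^k)=0$ for
$|k|>6$. Split any $q$ as $q'+q''$, where $q'$ collects the monomials $u^k$
with $|\varepsilon|+2|k|\le6$. The form $\ell_0(u^\varepsilon q^2)$ involves
only finitely many coefficients, and it is positive definite in $q'$.
Completing the square gives a constant $c_1$ with
\begin{equation}\label{eq:low}
\ell_0(u^\varepsilon q^2)\ge-c_1|q''|_2^2 .
\end{equation}

\emph{High degrees.} With $\sinc z=\sin z/z$, define
\[
\psi(z)=\sinc(z)\prod_{k\ge1}\sinc(z/\sqrt{m_k}),\qquad
d\nu=\psi(y)^2dy .
\]
The function $\psi$ is entire, of exponential type at most
$1+\sum_km_k^{-1/2}$, and $\psi(0)=1$. On $\R$ we have
$y^{2n}\psi(y)^2\le m_n^n\sinc^2y$, so $\int y^{2n}d\nu\le\pi m_n^n$.
Choose a circle $|z|=r\ge1$ on which $\psi$ has no zeros. For a polynomial
$Q$, the Paley--Wiener theorem bounds $|Q\psi|$ on this circle by a fixed
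multiple of $\|Q\psi\|_{L^2(\R)}$. Since $|Q|_2\le\max_{|z|=r}|Q|$, there
is a $c_2>0$ with
\begin{equation}\label{eq:hankel}
\int|Q|^2d\nu\ge c_2|Q|_2^2 .
\end{equation}
Taking tensor products of Gram matrices gives the same bound for
$\nu\otimes\nu$, with constant $c_2^2$.

\emph{The functional.} For $R\ge1$, set
\[
\ell(f)=\ell_0(f)+R^{-13/2}\iint f(Ry_1^2,Ry_2^2)\,d\nu(y_1)\,d\nu(y_2).
\]
Apply the two-variable bound to
$R^{|\varepsilon|/2}y^\varepsilon q(Ry_1^2,Ry_2^2)$, whose squared
coefficient norm is at least $R^7|q''|_2^2$. With \eqref{eq:low}, this
gives
\[
\ell(u^\varepsilon q^2)\ge(c_2^2R^{1/2}-c_1)|q''|_2^2,\qquad
\ell(W)=\ell_0(W)+O(R^{-1/2}).
\]
The first two properties hold once $R$ is large. The third follows from the
moment bound for $\nu$.
\end{proof}

To obtain positivity in every open sector, we take $u_1,u_2$ to be the
means of two Poisson-distributed degeneracies. A related use of the
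topological model appears in \cite{DILY}. Purity then comes from Choquet's
method of caps.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: two energy levels.} Here $\cB$ is the polynomial algebra in
the $Z(\beta)$. Define a $\ast$-homomorphism
\[
\rho:\cB\to\C[N_1,N_2],\qquad\rho(Z(\beta))=N_1+N_2e^{-\beta}.
\]
At nonnegative integers, it evaluates diagrams in a quantum system with
$N_1$ states of energy $0$ and $N_2$ states of energy $1$. Choose real
$f_1,f_2\in\cE$ taking the values $(1,0)$ and $(0,1)$ at $E=0,1$. The
Hermitian elements $b_i=\sq{f_i(H)}$ satisfy $\rho(b_i)=N_i$. So $\rho$ is
onto, and each monomial $N^k$ has the form $\rho(\sq X)$.

In this quantum system, $X\in V(\Sigma)$ is a tensor in the energy basis.
Each entry is a polynomial in $N$. It depends only on which indices
coincide and on their energies. A pattern $\pi$ with $k_1$ distinct indices
of energy $0$ and $k_2$ of energy $1$ occurs
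$(N)_k:=(N_1)_{k_1}(N_2)_{k_2}$ times, where the factors are falling
factorials. Hence
\begin{equation}\label{eq:patterns}
\rho(\sq X)=\sum_\pi(N)_{k(\pi)}\,|q_\pi(N)|^2 .
\end{equation}
This holds at all nonnegative integers, so it is a polynomial identity.
Likewise, $\rho(\sq{C_tX-X})$ is $(1-e^{-t})^2$ times a fixed polynomial.

Let $\mathcal K$ be the cone of linear functionals $L$ on $\C[N_1,N_2]$
that are nonnegative on all $\rho(\sq X)$. A nonzero $L\in\mathcal K$ has
$L(1)>0$ by Cauchy--Schwarz, and $L\circ\rho/L(1)$ is a path integral.

\emph{Step 2: Poisson averaging.} Let $\Pi:\C[N]\to\C[u]$ be the linear map
with $\Pi((N)_k)=u^k$. It is the expectation for independent Poisson
variables of means $u_1,u_2$. With $\Delta$ the forward difference, one has
\[
\Pi\big((N)_kf(N)\big)=u^k\,\Pi\big(f(N+k)\big),\qquad
\Pi(|q|^2)=\sum_j\frac{u^j}{j!}\,|\Pi(\Delta^jq)|^2 .
\]
Both identities follow from the generating function
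$\Pi((1+z)^N)=e^{u\cdot z}$. By \eqref{eq:patterns} and Lemma
\ref{lem:ell}, the functional $L_\Lambda(f):=\ell\big((\Pi f)(\Lambda u)\big)$
lies in $\mathcal K$ for every $\Lambda>0$.

Put $W_\Lambda(N)=W(N/\Lambda)$. Since $\Pi(N^k)$ is $u^k$ plus terms of
lower degree, $L_\Lambda(W_\Lambda)\to\ell(W)$ as $\Lambda\to\infty$. Fix
$\Lambda$ with $L_\Lambda(W_\Lambda)<0$.

Let $S=N_1+N_2$. The coefficient of $(u_1+u_2)^k$ in $\Pi(S^n)$ counts the
partitions of $n$ objects into $k$ blocks, so it is at most
$\binom nkn^{n-k}$. Also $m_n/n^2\to\infty$, because $m_n^{-1/2}$ is
nonincreasing and summable. Thus, for some $c_3$,
\[
L_\Lambda(S^n)\le(n+c\Lambda m_n)^n\le(c_3m_n)^n .
\]

\emph{Step 3: purity.} On $\mathcal K$, define the additive and positively
homogeneous function
\[
\gamma(L)=L(1)+\sum_{n\ge1}\frac{L(S^n)}{(2c_3m_n)^n}.
\]
It is lower semicontinuous for pointwise convergence, and
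$0\le L(N^k)\le L(S^{|k|})$. Hence $\{\gamma\le1\}$ is compact and convex.
It contains a positive multiple of $L_\Lambda$. By the Krein--Milman
theorem, it has an extreme point $L_\ast$ with $L_\ast(W_\Lambda)<0$, and
necessarily $\gamma(L_\ast)=1$. Suppose $L_\ast=L_1+L_2$ with nonzero
$L_i\in\mathcal K$. Then $L_\ast$ is a convex combination of the
$L_i/\gamma(L_i)$, so both $L_i$ are proportional to $L_\ast$.

Set $\omega=L_\ast\circ\rho/L_\ast(1)$. Each element of $\ker\rho$ is null
for $\omega$, and therefore for each term of a convex decomposition of
$\omega$. Such terms factor through $\rho$ and define elements of
$\mathcal K$. So $\omega$ is pure. The growth bound follows from
\eqref{eq:FZ} and
\[
\omega(Z(\beta)^n)\le L_\ast(S^n)/L_\ast(1)\le(2c_3m_n)^n/L_\ast(1).
\]

\emph{Step 4: no ensemble.} Every character is nonnegative on
$W_\Lambda(b_1,b_2)$, while $\omega$ is negative on it. So no probability
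measure represents $\omega$. If $\HBU$ were finite-dimensional, $\cB$ would
act by commuting normal matrices, and diagonalizing them would give such a
measure.
\end{proof}

\subsection{Condition (I): insertions need a hypothesis}

Add two Hermitian insertions $T_1,T_2$ with no legs. Let $\alpha$ be the
path integral of a quantum system with one state, and set
\[
\omega\big(b\,f(T_1,T_2)\big)=\alpha(b)\,\ell(f)/\ell(1),
\]
with $\ell$ from Lemma \ref{lem:ell}. This is a path integral, since its
Gram matrices are entrywise products of positive semidefinite matrices. It
has $F_n=0$ for $n\ge2$, so (C) holds. But $\omega(W(T_1,T_2))<0$, so it
has no representing measure. Thus (I) cannot be omitted from Theorem
\ref{thm:alpha}.

\section{Discussion}\label{sec:discussion}

\subsection{Summary of results}

Every path integral determines a commutative von Neumann algebra $\cA$, and
purity makes this algebra trivial. To deduce the baby universe hypothesis,
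one needs $\cA$ to approximate the boundary operators. For boundaries built
from Euclidean evolution, it is enough to control the fluctuations of the
number of states in each energy window of one Hamiltonian per slice. The
amplitudes \eqref{eq:F} bound these fluctuations, and (C) gives the optimal
monotone growth rate for them. Beyond this rate, a pure path integral can
have $\cA=\C$ and an infinite-dimensional $\HBU$.

\subsection{Scope of the results}

We assumed that all amplitudes are finite and exactly reflection positive.
The theorems therefore concern a nonperturbative path integral, and do not
apply directly to an asymptotic genus expansion. Legs were permuted without
fermionic signs. Irrational lengths and smoothly varying sources are
covered when they are limits of our diagrams in the seminorms
$\|\cdot\|_p$. This is a continuity property to be checked in each model.

Conditions (C) and (I) are necessary for the baby universe hypothesis, but
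not for the existence of an ensemble. Theorem \ref{thm:replica} gives the
exact condition for the latter, for one slice without insertions. Finally,
we have not shown that quantum gravity in more than three dimensions is
pure, or that it satisfies (C) and (I). Within our axioms, Theorem
\ref{thm:BU} shows that these properties together are equivalent to the
hypothesis of \cite{MV}.

\begin{thebibliography}{99}
\bibitem{Coleman} S. Coleman, \emph{Black holes as red herrings:
topological fluctuations and the loss of quantum coherence}, Nucl. Phys. B
307 (1988) 867.
\bibitem{GS} S. B. Giddings and A. Strominger, \emph{Loss of incoherence
and determination of coupling constants in quantum gravity}, Nucl. Phys. B
307 (1988) 854.
\bibitem{MM} D. Marolf and H. Maxfield, \emph{Transcending the ensemble:
baby universes, spacetime wormholes, and the order and disorder of black
hole information}, arXiv:2002.08950.
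\bibitem{MV} J. McNamara and C. Vafa, \emph{Baby universes, holography, and
the swampland}, arXiv:2004.06738.
\bibitem{GK} E. Gesteau and M. J. Kang, \emph{Holographic baby universes:
an observable story}, arXiv:2006.14620.
\bibitem{Marolf} D. Marolf, \emph{On the nature of ensembles from
gravitational path integrals}, arXiv:2407.04625.
\bibitem{MW} J. McNamara and Z. Wang, \emph{Wormholes as red herrings:
reflection positivity and the reconstruction of unitary quantum field
theories}, arXiv:2607.01322.
\bibitem{DILY} G. Di Ubaldo, L. V. Iliesiu, H. W. Lin and C. Yan,
\emph{When the gravity path integral describes a statistical average},
arXiv:2609.16113.
\bibitem{CDMW} E. Colafranceschi, X. Dong, D. Marolf and Z. Wang,
\emph{Algebras and Hilbert spaces from gravitational path integrals},
arXiv:2310.02189.
\bibitem{Nussbaum} A. E. Nussbaum, \emph{Quasi-analytic vectors}, Ark. Mat.
6 (1965) 179.
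\bibitem{JMZ} O. Janssen, M. Mirbabayi and P. Zograf, \emph{Gravity as an
ensemble and the moment problem}, arXiv:2103.12078.
\bibitem{Lenard} A. Lenard, \emph{Correlation functions and the uniqueness
of the state in classical statistical mechanics}, Commun. Math. Phys. 30
(1973) 35.
\bibitem{BKKL} Yu. M. Berezansky, Yu. G. Kondratiev, T. Kuna and
E. Lytvynov, \emph{On a spectral representation for correlation measures in
configuration space analysis}, arXiv:math/0608343.
\bibitem{LM} E. Lytvynov and L. Mei, \emph{On the correlation measure of a
family of commuting Hermitian operators with applications to particle
densities of the quasi-free representations of the CAR and CCR},
arXiv:math/0608334.
\bibitem{BCR} C. Berg, J. P. R. Christensen and P. Ressel, \emph{Harmonic
Analysis on Semigroups}, Springer, 1984.
\bibitem{deJeu} M. de Jeu, \emph{Determinate multidimensional measures, the
extended Carleman theorem and quasi-analytic weights}, Ann. Probab. 31
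(2003) 1205.
\bibitem{EFM} N. Engelhardt, S. Fischetti and A. Maloney, \emph{Free energy
from replica wormholes}, arXiv:2007.07444.
\bibitem{SS} J. Stochel and F. H. Szafraniec, \emph{The complex moment
problem and subnormality: a polar decomposition approach}, J. Funct. Anal.
159 (1998) 432.
\bibitem{PV} M. Putinar and F.-H. Vasilescu, \emph{Solving moment problems
by dimensional extension}, Ann. of Math. 149 (1999) 1087.
\bibitem{SSS} P. Saad, S. H. Shenker and D. Stanford, \emph{JT gravity as a
matrix integral}, arXiv:1903.11115.
\bibitem{Okounkov} A. Okounkov, \emph{Generating functions for intersection
numbers on moduli spaces of curves}, Int. Math. Res. Not. (2002) 933.
\bibitem{BCJ} C. Berg, J. P. R. Christensen and C. U. Jensen, \emph{A
remark on the multidimensional moment problem}, Math. Ann. 243 (1979) 163.
\bibitem{Schmudgen} K. Schm\"udgen, \emph{An example of a positive
polynomial which is not a sum of squares of polynomials. A positive, but
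not strongly positive functional}, Math. Nachr. 88 (1979) 385.
\bibitem{Bisgaard} T. M. Bisgaard, \emph{On the growth of positive definite
double sequences which are not moment sequences}, Math. Nachr. 210 (2000)
67.
\bibitem{BCI} C. Berg, Y. Chen and M. E. H. Ismail, \emph{Small eigenvalues
of large Hankel matrices: the indeterminate case}, Math. Scand. 91 (2002)
67.
\end{thebibliography}

\end{document}
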